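# Homotopy comoment maps for volume forms on closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miti and Ryvkin proved that an effective volume-preserving action of a compact Lie group on $S^n$ has a homotopy comoment map if and only if $n$ is even or the action is not transitive. We remove compactness and effectiveness from this theorem, and we pass from spheres to arbitrary closed manifolds. Our main result classifies the closed manifolds on which the Lie algebra of all divergence-free vector fields has a continuous comoment. The key step identifies, in every degree below the dimension, the kernel of the higher Lichnerowicz map with the kernel of pullback to the frame bundle. We also give a closed formula for a comoment of $SO(2m+1)$ on $S^{2m}$, a problem left open by Miti and Ryvkin.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $n\ge2$, and $\mu$ is a volume form, rescaled so that $\int_M\mu=1$. Cohomology has real coefficients. We call $M$ a *homology sphere* if $H^k(M)=0$ for $0<k<n$.

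Let $\mathfrak X_\mu$ be the Lie algebra of divergence-free vector fields. Let $\mathfrak X_{\rm ex}$ be the ideal of those $X$ for which $\iota_X\mu$ is exact. An *action* of a Lie algebra $\mathfrak g$, of any dimension, is a homomorphism $v:\mathfrak g\to\mathfrak X_\mu$. It is *transitive* if its image spans every tangent space. Put
$$\partial(\xi_1\wedge\dots\wedge\xi_k)=\sum_{i<j}(-1)^{i+j}[\xi_i,\xi_j]\wedge\xi_1\wedge\cdots\widehat{\xi_i}\cdots\widehat{\xi_j}\cdots\wedge\xi_k ,$$
$$(\iota^k\mu)(\xi_1,\dots,\xi_k)=\iota_{v_{\xi_k}}\cdots\iota_{v_{\xi_1}}\mu,\qquad \varsigma(k)=-(-1)^{k(k+1)/2}.$$
A *comoment* [CFRZ] is a family of linear maps $f_k:\Lambda^k\mathfrak g\to\Omega^{n-1-k}(M)$, with $f_0=f_n=0$, such that
$$-f_{k-1}\circ\partial=df_k+\varsigma(k)\,\iota^k\mu\qquad(1\le k\le n).\tag{1}$$
A comoment for a Lie group means one for its Lie algebra. A comoment for $\mathfrak X_\mu$ pulls back to a comoment for every action on $M$. For Lie algebras of vector fields, "continuous" refers to the $C^\infty$ topology. Cochains are not assumed continuous unless we say so.

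The obstructions are described by the cochain map
$$\Phi:\Omega^k(M)\to C^k(\mathfrak g),\qquad \Phi(\alpha)(\xi_1,\dots,\xi_k)=\int_M\alpha(v_{\xi_1},\dots,v_{\xi_k})\,\mu .$$
For $k=1$ this is the flux, and for $k=2$ it gives the Lichnerowicz cocycles.

### Previous results

The general obstruction theory for comoments is due to [CFRZ, FLZ, RW].

Miti and Ryvkin [MR] (see also [Mi]) proved the theorem quoted in the abstract, using the classification of compact groups acting transitively on spheres. For $SO(2m+1)$ on $S^{2m}$ they computed $f_1$ and $f_2$ and left the higher components open. Miti and Spera [MS] constructed a comoment on homology spheres for the divergence-free fields vanishing at a given point.

In degree two, for $n\ge3$, $\Phi$ identifies $H^2(M)$ with the continuous cohomology $H^2(\mathfrak X_{\rm ex})$; see [Li, JRV].

The obstructions have counterparts on classifying spaces of foliated products, introduced by McDuff [M1]. She showed that the top class is nonzero for odd spheres and zero for even spheres. Moskowitz [Mo] studied its nonvanishing for parallelizable and odd-dimensional stably parallelizable manifolds. Nosaka [N] recently studied the top class for aspherical manifolds, including the effect of Pontryagin classes. Nonvanishing of these topological classes obstructs continuous comoments, but their vanishing does not by itself produce one.

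### New results

The first theorem contains the main theorem of [MR] for $n\ge2$. Its proof uses no classification.

**Theorem A.**

1. Let any Lie algebra act on a homology sphere $M$. If $n$ is even or the action is not transitive, there is a comoment.
2. Let a finite-dimensional Lie algebra act on a simply connected homology sphere. There is a comoment if and only if $n$ is even or the action is not transitive.
3. Let a compact connected Lie group $G$ act on an arbitrary $(M,\mu)$, preserving $\mu$. There is a comoment if and only if an orbit map $G\to M$ induces zero on $H^{>0}(M)$. This always holds when $\chi(M)\ne0$.

Neither finite dimensionality nor simple connectivity can be dropped from part 2 (Section 7). Explicit comoments on even spheres are given in (4) and (5).

Our main results concern all vector fields at once. Let $\pi:F\to M$ be the oriented orthonormal frame bundle of a Riemannian metric.

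**Theorem B.** The Lie algebra $\mathfrak X_\mu$ has a continuous comoment if and only if both of the following hold:

* (i) $\pi^*:H^k(M)\to H^k(F)$ is zero for $1\le k<n$;
* (ii) $M$ is not an odd-dimensional homology sphere.

The same is true for $\mathfrak X_{\rm ex}$, with $2\le k<n$ in (i). The word "continuous" may be deleted if $M$ is not an odd-dimensional homology sphere, and also if $M=S^n$.

Thus every action has a comoment on $\mathbb HP^m$, on the Cayley plane, and on some odd-dimensional manifolds. For a general odd-dimensional homology sphere we exclude continuous comoments only, and make no claim about discontinuous ones.

**Theorem C.** Let $2\le k<n$, let $\alpha$ be a closed $k$-form, and let $\mathfrak g$ be $\mathfrak X_\mu$ or $\mathfrak X_{\rm ex}$. The following are equivalent:

* (a) $\pi^*[\alpha]=0$ in $H^k(F)$;
* (b) $\Phi(\alpha)$ is the coboundary of a continuous cochain on $\mathfrak g$;
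* (c) $\Phi(\alpha)$ is the coboundary of some cochain on $\mathfrak g$.

To my knowledge, this kernel had not been determined for $k\ge3$. The main work is the implication (c)⇒(a), for which Section 5 constructs finite cycles in $\Lambda^k\mathfrak X_{\rm ex}$.

## 2. The obstruction

Let $K^{p,q}=\operatorname{Hom}(\Lambda^p\mathfrak g,\Omega^q(M))$, with differential $D=\delta+(-1)^pd$, where $\delta b=b\circ\partial$. Regard elements of $K$ as alternating forms on the bundle $\mathfrak g\oplus TM$, with the $\mathfrak g$-arguments first. This makes $K$ a graded-commutative differential algebra.

The pullback of $\mu$ under $(\xi,w)\mapsto w-v_\xi$ is
$$\hat\mu=\sum_{k=0}^n(-1)^k\iota^k\mu .$$
Since $\mu\wedge\mu=0$, we have $\hat\mu\wedge\hat\mu=0$. As shown in [FLZ, RW], Cartan's formula gives $D\hat\mu=0$, and (1) is equivalent to
$$Df=\mu-\hat\mu,\qquad f=\sum_k\varsigma(k)f_k .\tag{2}$$
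The $K^{0,n-1}$-component of any primitive of $\mu-\hat\mu$ is closed and can be discarded. So a comoment exists exactly when $\mu-\hat\mu$ is $D$-exact.

Choose a metric with volume form $\mu$. Let $P$ be the harmonic projection and $\mathcal G$ the Green operator. Put $h=(-1)^pd^*\mathcal G$ on $K^{p,q}$. Then $Dh+hD=1-P$ and $PD=\delta P$.

Choose a homogeneous basis $\alpha_i$ of the harmonic forms, containing $1$ and $\mu$. Let $\alpha_i^\vee$ be the harmonic basis with $\int\alpha_i\wedge\alpha_j^\vee=\delta_{ij}$. The identity
$$\alpha\wedge\iota_{X_k}\cdots\iota_{X_1}\mu=\alpha(X_1,\dots,X_k)\,\mu$$
computes $P\hat\mu$ and gives
$$\hat\mu=\mu+\sum_{\deg\alpha_i>0}(-1)^{\deg\alpha_i}\,\Phi(\alpha_i)\otimes\alpha_i^\vee+Dh\hat\mu .\tag{3}$$

**Proposition 2.1.** A comoment exists if and only if $\Phi:H^k(M)\to H^k(\mathfrak g)$ is zero for $1\le k\le n$. If $n$ is even, it suffices to check $1\le k<n$. If the relevant cocycles $\Phi(\alpha_i)$ have continuous primitives, the comoment can be chosen continuous.

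*Proof.* If all $\Phi(\alpha_i)$ of positive degree are exact, (3) shows that $\mu-\hat\mu$ is exact. The converse follows by applying $P$ to (2).

Let $n$ be even, and suppose that $\Phi$ vanishes in cohomology for $1\le k<n$. Put $c=\Phi(\mu)\in K^{n,0}$. By (3), there is $g\in K^{n-1}$ with $Dg=\mu+c-\hat\mu$. Since $\hat\mu\wedge\hat\mu=0$,
$$D(g\wedge\hat\mu)=(\mu+c)\wedge\hat\mu .$$
Integration over $M$ is a cochain map $K\to C^*(\mathfrak g)$. Because $n$ is even, $\int_M\mu\wedge\hat\mu=c=\int_Mc\wedge\hat\mu$. Hence $\delta\int_Mg\wedge\hat\mu=2c$, and
$$f=g-\tfrac12\int_Mg\wedge\hat\mu$$
solves (2). All these operations preserve continuity. ∎

The use of the square-zero relation is modelled on the topological setting; compare [M1, KM, N].

On an even-dimensional homology sphere we may take $g=-h\hat\mu$. This gives one explicit comoment for all divergence-free fields:
$$f=-h\hat\mu+\tfrac12\int_M(h\hat\mu)\wedge\hat\mu .\tag{4}$$

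## 3. Theorem A and the formula for rotations

**Lemma 3.1.** Let a connected Lie group $G$ act on $M$ on the right, preserving $\mu$, and put $o_x(g)=xg$. For a closed form $\alpha$, the left-invariant form on $G$ defined by $\Phi(\alpha)$ represents $o_x^*[\alpha]$.

*Proof.* Evaluate the averaged form $\int_M(o_x^*\alpha)\,\mu(x)$ at $g$ on left-invariant fields $\xi_1,\dots,\xi_k$. The result is
$$\int_M\alpha(v_{\xi_1},\dots,v_{\xi_k})(xg)\,\mu(x)=\Phi(\alpha)(\xi_1,\dots,\xi_k).$$
All the maps $o_x$ are homotopic, so the average has the same periods as each $o_x^*\alpha$. ∎

**Proof of Theorem A.** (1) For even $n$, use (4). If the action is not transitive, there is a point $x$ at which the $v_\xi$ do not span $T_xM$. Then $\iota^n\mu$ vanishes at $x$. Evaluating the $K^{n,0}$-component of (3) at $x$ shows that $\Phi(\mu)$ is exact. Proposition 2.1 applies.

(2) Let $n$ be odd and the action transitive. Since $M$ is compact, the action integrates to a transitive action of the simply connected Lie group $G$. Let $L$ be a stabilizer. In the exact sequence
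$$\pi_n(G)\to\pi_n(M)\to\pi_{n-1}(L),$$
the last group is finite, because $L$ is a Lie group and $n-1$ is positive and even. By the rational Hurewicz theorem, some map $S^n\to M$ has nonzero degree. A nonzero multiple of it lifts to $G$. Thus $o_x^*[\mu]\ne0$, and $\Phi[\mu]\neq0$ by Lemma 3.1. So there is no comoment. The other direction is part 1.

(3) For compact connected $G$, left-invariant forms compute $H^*(G)$. The criterion therefore follows from Proposition 2.1 and Lemma 3.1.

If $\chi(M)\ne0$, a maximal torus $T$ has a fixed point $x$. Then $o_x$ factors through the principal $T$-bundle $G\to T\backslash G$. By Borel's theorem, $H^*(T\backslash G)$ is generated by the Chern classes of this bundle, and these pull back to zero on $G$. ∎

We now answer the question of [MR]. Let $n=2m$, and give the unit sphere its standard, unnormalized volume form
$$\omega=\tfrac1{n!}\,\epsilon_{i_0\dots i_n}x^{i_0}dx^{i_1}\cdots dx^{i_n}.$$
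Let $\mathfrak{so}(n+1)$ act by $v_\xi(x)=-\xi x$. Let $A$ be the matrix with entries in $K^{1,0}$ given by $A(\xi)=\xi$. With products taken in $K$ and repeated indices summed, put
$$w_t=dx+tAx,\qquad R_t^{ij}=w_t^iw_t^j+(t^2-t)A^{il}A^{lj}.$$

**Proposition 3.2.** A comoment for $SO(2m+1)$ on $(S^{2m},\omega)$ is obtained by letting $\varsigma(k)f_k$ be the part of degree $k$ in $A$ of
$$f=-\frac m{n!}\int_0^1\epsilon_{i_0\dots i_n}\,x^{i_0}A^{i_1i_2}R_t^{i_3i_4}\cdots R_t^{i_{n-1}i_n}\,dt .\tag{5}$$

*Proof.* We use Chern's transgression of the Euler form. Identify $K$ with the forms on $SO(n+1)\times S^n$ that are left-invariant in the first factor. Then $A=g^{-1}dg$, and the connection $D+tA$ on the trivial $\mathbb R^{n+1}$-bundle has curvature $(t^2-t)A^2$.

Orthogonal projection gives a metric connection on the subbundle $x^\perp$. By the Gauss equation, its curvature is the compression of $R_t$ to $x^\perp$. The $t$-derivative of this connection is the compression of $A$. The compressions can be omitted after contraction with $\epsilon_{i_0\dots i_n}x^{i_0}$. So the Pfaffian forms $E_t=\epsilon_{i_0\dots i_n}x^{i_0}R_t^{i_1i_2}\cdots R_t^{i_{n-1}i_n}$ satisfy
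$$\frac{dE_t}{dt}=m\,D\big(\epsilon_{i_0\dots i_n}x^{i_0}A^{i_1i_2}R_t^{i_3i_4}\cdots R_t^{i_{n-1}i_n}\big).$$
Now $E_0=n!\,\omega$ and $E_1=n!\,\hat\omega$. Integration in $t$ gives $Df=\omega-\hat\omega$. ∎

## 4. Classes that vanish on the frame bundle

Let $R$ be the curvature of the Levi-Civita connection $\nabla$. Consider the differential algebra
$$\mathcal A=\Omega(M)\otimes\Lambda(y_j:1\le j<n/2),\qquad \deg y_j=4j-1,\quad dy_j=\operatorname{tr}R^{2j}.$$
For odd $n$, Chevalley's theorem on principal bundles [GHV, Ch. IX] says that $\pi^*$ extends to a quasi-isomorphism $\mathcal A\to\Omega(F)$. For even $n$, the same holds after adjoining one generator of degree $n-1$ whose differential is the Euler form. That generator cannot occur in a primitive of degree at most $n-2$. Hence, for a closed $k$-form $\alpha$ with $k<n$,
$$\pi^*[\alpha]=0\iff\alpha\text{ is exact in }\mathcal A.\tag{6}$$

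**Proposition 4.1.** If a closed form $\alpha\in\Omega(M)$ is exact in $\mathcal A$, then $\Phi(\alpha)$ has a continuous primitive on $\mathfrak X_\mu$.

The underlying vanishing of Pontryagin classes goes back to Losik [Lo].

*Proof.* Let $\mathcal C$ be the Chevalley–Eilenberg algebra of continuous cochains of $\mathfrak X_\mu$ with values in the module $C^\infty(M)$. Evaluating forms on vector fields defines a morphism of differential algebras $\rho:\Omega(M)\to\mathcal C$. Integration against $\mu$ is a cochain map from $\mathcal C$ to the continuous scalar cochains, and its composite with $\rho$ is $\Phi$. So it suffices to extend $\rho$ to $\mathcal A$.

For $X\in\mathfrak X_\mu$, the operators $\nabla^t_X=(1-t)L_X+t\nabla_X$ on vector fields satisfy the Leibniz rule. Consequently
$$B(X)=\nabla_X-L_X,\qquad R^{(t)}(X,X')=[\nabla^t_X,\nabla^t_{X'}]-\nabla^t_{[X,X']}$$
are continuous cochains with values in $\Gamma(\operatorname{End}TM)$. We have $R^{(0)}=0$ and $R^{(1)}=\rho R$. The Bianchi identity and $\frac d{dt}R^{(t)}=d^{\nabla^t}B$ give the Chern–Simons formula
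$$\rho(\operatorname{tr}R^{2j})=d_{\mathcal C}\Big(2j\int_0^1\operatorname{tr}\big(B\,(R^{(t)})^{2j-1}\big)\,dt\Big).$$
Send $y_j$ to the cochain in parentheses. ∎

This proves (a)⇒(b) in Theorem C. The implication (b)⇒(c) is trivial.

## 5. Classes that survive on the frame bundle

In this section $\mathfrak g=\mathfrak X_{\rm ex}$, $2\le k<n$, and $\alpha$ is a closed $k$-form with $\pi^*[\alpha]\ne0$. We construct a cycle in $\Lambda^k\mathfrak g$ on which $\Phi(\alpha)$ is nonzero. This proves (c)⇒(a) for both Lie algebras. All tensor and exterior products are algebraic, over $\mathbb R$.

We first find commuting local vector fields along a cycle that detects $\alpha$. Their global extensions no longer commute, and we correct the error homologically. The guiding idea, that restriction to germs behaves homologically like a fibration, comes from Mather–Thurston theory. That theory is not used in this section.

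### Step 1. A flat neighbourhood of a cycle

**Lemma 5.1.** There are an $n$-manifold $W$, local diffeomorphisms $\kappa:W\to M$ and $u:W\to\mathbb R^n$, and a closed form $\beta\in\Omega_c^{n-k}(W)$, such that
$$\kappa^*\mu=du^1\wedge\dots\wedge du^n,\qquad\int_W\kappa^*\alpha\wedge\beta\ne0 .$$

*Proof.* By the theorems of Pontryagin–Thom and Serre, rational framed bordism is rational homology. So there is a closed connected stably parallelizable $k$-manifold $Z$, and a map $Z\to F$ on which $\pi^*\alpha$ has nonzero integral. The pullback of $TM$ to $Z$ is trivial, because the map to $M$ factors through $F$. Since $k<n$, the manifold $V=Z\times\mathbb R^{n-k}$ is open and parallelizable.

Phillips' theorem [P] says that, on an open manifold, every fibrewise surjective map of tangent bundles is homotopic to the differential of a submersion. It gives local diffeomorphisms $\kappa_0:V\to M$ and $u_0:V\to\mathbb R^n$ with $\int_{Z\times0}\kappa_0^*\alpha\ne0$.

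Write the points of $V$ as $(y,s)$, where $s$ is the last Euclidean coordinate. After composing $u_0$ with a reflection if necessary, the two pulled-back volume forms are $r_1\,\nu\wedge ds$ and $r_2\,\nu\wedge ds$. Here $r_1,r_2>0$, and $\nu$ is a volume form in the variable $y$. The maps
$$S_j(y,s)=\Big(y,\int_0^sr_j(y,s')\,ds'\Big)$$
are open embeddings that fix $Z\times0$ and satisfy $S_j^*(\nu\wedge ds)=r_j\,\nu\wedge ds$.

Let $W$ be the product of $Z$ with a small open ball, contained in both images. Put $\kappa=\kappa_0S_1^{-1}$ and $u=u_0S_2^{-1}$. Let $\beta$ be the pullback of a compactly supported top form on the ball with integral one. ∎

Let $e_i=\partial/\partial u^i$ on $W$. We suppress $\kappa^*$ when pulling back forms and vector fields from $M$.

Each $\iota_{e_i}\mu$ is closed, hence locally exact. Cutting off a local primitive shows that $e_i$ agrees locally with an element of $\mathfrak g$. Choose a locally finite partition of unity $\chi_a$ on $W$, and fields $X_{a,i}\in\mathfrak g$, with $X_{a,i}=e_i$ near $\operatorname{supp}\chi_a$.

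### Step 2. An acyclic complex

Let $\widetilde W=W\times[0,1]$, with last coordinate $t$. Consider the graded-commutative algebra
$$\mathcal B=\Omega_c(\widetilde W)\otimes\Lambda\mathfrak g,$$
in which elements of $\mathfrak g$ have degree $-1$. Put $\partial(\eta\otimes p)=(-1)^{\deg\eta}\eta\otimes\partial p$. Then $(d+\partial)^2=0$, and the definition of $\partial$ gives
$$\partial(X\gamma)+X\,\partial\gamma=-\operatorname{ad}_X\gamma\qquad(X\in\mathfrak g,\ \gamma\in\mathcal B).\tag{7}$$

Define the locally finite sum
$$\sigma=\sum_{a,i}\chi_a\,d(tu^i)\otimes X_{a,i},$$
and abbreviate it as $\sum_r\eta_r\otimes X_r$. Its pullback to $W\times0$ is zero. Put
$$\operatorname{ad}_\sigma=\sum_r\eta_r\operatorname{ad}_{X_r},\qquad\Theta=d\sigma+\tfrac12\sum_{r,s}\eta_r\wedge\eta_s\otimes[X_r,X_s].$$
Multiplication by $\sigma$ is a nilpotent operator on $\mathcal B$, and (7) gives $\partial(\sigma\gamma)-\sigma\,\partial\gamma=\operatorname{ad}_\sigma\gamma$. Therefore
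$$Q:=e^{-\sigma}(d+\partial)e^\sigma=\partial+(d+\operatorname{ad}_\sigma)+\Theta .$$
We have $Q^2=0$. The three terms raise the form degree by $0$, $1$ and $2$, respectively.

Let $\mathcal J\subset\mathcal B$ be spanned by the elements $\eta\otimes X_1\wedge\dots\wedge X_q$, with $q\ge0$, such that

* the pullback of $\eta$ to $W\times0$ is zero, and
* each $X_j$ vanishes on a neighbourhood of $\kappa(\operatorname{pr}_W\operatorname{supp}\eta)$.

This space is preserved by $d$, by $\partial$, by every $\operatorname{ad}_X$, and by multiplication by forms.

We also have $\Theta\mathcal J\subset\mathcal J$ and $\Theta\beta\in\mathcal J$. To see this, fix $w\in W$. Near $w$, only the indices $a$ with $w\in\operatorname{supp}\chi_a$ contribute. Fix one of them, $b$. Since $\sum d\chi_a=0$, we can write $\Theta$ near $w$ using only the fields $X_{a,i}-X_{b,i}$ and $[X_{a,i},X_{a',j}]$. These vanish near $\kappa(w)$, and their form coefficients pull back to zero at $t=0$. A partition of unity proves the assertion. In particular, $Q\mathcal J\subset\mathcal J$.

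**Lemma 5.2.** If $\gamma\in\mathcal J$ and $\partial\gamma=0$, then $\operatorname{ad}_\sigma\gamma\in\partial\mathcal J$.

*Proof.* Since $\gamma$ has compact support, it suffices to show that $\operatorname{ad}_X\gamma\in\partial\mathcal J$ for each $X\in\mathfrak g$.

Write $\gamma$ as a finite sum of generators and fix $w\in W$. There are open neighbourhoods $U$ of $w$ and $N$ of $\kappa(w)$ such that each of these generators either vanishes over $U$ or has all its vector fields zero on $N$.

Write $\iota_X\mu=d\tau$. Choose a function $\psi$ on $M$ that is zero near $\kappa(w)$ and equals one outside a compact subset of $N$. Define $X'\in\mathfrak g$ by $\iota_{X'}\mu=d(\psi\tau)$, and shrink $U$ so that $X'$ vanishes on $\kappa(U)$.

The field $X-X'$ is supported in $N$, so it commutes with every field that vanishes on $N$. For $\chi\in C_c^\infty(U)$, (7) therefore gives
$$\chi\operatorname{ad}_X\gamma=\operatorname{ad}_{X'}(\chi\gamma)=-\partial(X'\chi\gamma),$$
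and $X'\chi\gamma\in\mathcal J$. Now sum over a partition of unity. ∎

**Lemma 5.3.** The complex $(\mathcal J,Q)$ is acyclic.

*Proof.* Let $I$ be the usual homotopy operator on forms: contract with $\partial/\partial t$ and integrate from $0$ to $t$. It preserves $\mathcal J$, anticommutes with $\partial$, and satisfies $dI+Id=1$ on $\mathcal J$.

Let $Q\gamma=0$, and write $\gamma=\gamma_p+\gamma_{p+1}+\cdots$ by form degree. The two lowest components of $Q\gamma=0$ are
$$\partial\gamma_p=0,\qquad d\gamma_p=-\operatorname{ad}_\sigma\gamma_p-\partial\gamma_{p+1}.$$
By Lemma 5.2, $d\gamma_p\in\partial\mathcal J$. Put $\gamma'=I\gamma_p$, so that $\partial\gamma'=0$. Using Lemma 5.2 again,
$$\gamma_p-(d+\operatorname{ad}_\sigma)\gamma'=I\,d\gamma_p-\operatorname{ad}_\sigma\gamma'=\partial\gamma''$$
for some $\gamma''\in\mathcal J$ of form degree $p$. The cocycle $\gamma-Q(\gamma'+\gamma'')$ has only components of form degree greater than $p$. Form degrees are at most $n+1$, so repeating this step proves that $\gamma$ is exact. ∎

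### Step 3. A cycle with function coefficients

For a $\mathfrak g$-module $E$, the Chevalley–Eilenberg boundary on $E\otimes\Lambda\mathfrak g$ is
$$\partial_E(e\otimes p)=e\otimes\partial p+\sum_j(-1)^jX_je\otimes p^{(j)}.$$
Here $p=X_1\wedge\dots\wedge X_k$, and $p^{(j)}$ is $p$ with $X_j$ omitted. For a closed 1-form $\theta$ on $M$ and $\varphi\in C^\infty(M)$, put
$$T_\theta(\varphi\otimes p)=\sum_j(-1)^j\Big(\int_M\varphi\,\theta(X_j)\,\mu\Big)\,p^{(j)}.$$

**Lemma 5.4.** There is a cycle $z=\sum_l\varphi_l\otimes p_l\in C^\infty(M)\otimes\Lambda^k\mathfrak g$ such that
$$\sum_l\int_M\varphi_l\,\alpha(p_l)\,\mu\ne0,\tag{8}$$
and such that $T_\theta z\in\partial\Lambda^k\mathfrak g$ for every closed 1-form $\theta$.

*Proof.* Regard $\beta$ as an element of $\mathcal B$. Then $Q\beta=\Theta\beta$ is a cocycle in $\mathcal J$. By Lemma 5.3, $Q\beta=Q\gamma$ for some $\gamma\in\mathcal J$ of total degree $n-k$. Put
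$$C=e^\sigma(\beta-\gamma)=\sum_qC_q,\qquad C_q\in\Omega_c^{n-k+q}(\widetilde W)\otimes\Lambda^q\mathfrak g .$$
Then
$$dC_{q-1}+\partial C_q=0,\qquad C|_{t=0}=\beta .\tag{9}$$
Let $c=C|_{t=1}$. Since $\partial$ vanishes on $\Lambda^1\mathfrak g$, the form $C_0$ is closed. By Stokes' theorem,
$$\int_W\alpha\wedge c_0=\int_W\alpha\wedge\beta\ne0.\tag{10}$$

Let $\lambda^i$ be the odd derivation of $\Omega(W)\otimes\Lambda\mathfrak g$ that kills forms and sends $X\in\mathfrak g$ to the function $X^i=X(u^i)$ on $W$. It kills $\beta$ and $\gamma|_{t=1}$. It sends $\sigma|_{t=1}$ to $-du^i$. Hence
$$\lambda^ic_q=-du^i\wedge c_{q-1}.\tag{11}$$

Write $c_k=\sum_l\psi_l\,\mu\otimes p_l$, with $\psi_l\in C_c^\infty(W)$. By (9) and (11),
$$\partial c_k=-dc_{k-1}=-\sum_iL_{e_i}(du^i\wedge c_{k-1})=\sum_iL_{e_i}\lambda^ic_k .$$
For divergence-free $X$ we have $\sum_ie_i(\psi X^i)=X\psi$. The last display therefore says exactly that $\sum_l\psi_l\otimes p_l$ is a cycle with coefficients in $C_c^\infty(W)$.

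Summation over the fibres of $\kappa$ is a $\mathfrak g$-module map $C_c^\infty(W)\to C^\infty(M)$. Let $\varphi_l$ be the image of $\psi_l$. Then $z=\sum_l\varphi_l\otimes p_l$ is a cycle.

Applying (11) $k$ times gives $\alpha\wedge c_0=\pm\sum_l\psi_l\,\alpha(p_l)\,\mu$. So (8) follows from (10).

Finally, $k\ge2$ implies $C_{k-1}|_{t=0}=0$. By (11), Stokes' theorem and (9),
$$T_\theta z=\pm\int_W\theta\wedge c_{k-1}=\pm\int_{\widetilde W}\theta\wedge dC_{k-1}=\pm\,\partial\int_{\widetilde W}\theta\wedge C_k .\qquad∎$$

### Step 4. Removing the coefficients

Let $\mathfrak X$ be the Lie algebra of all vector fields on $M$. Put $m_l=\int_M\varphi_l\,\mu$. Integration is a module map, so $\bar z=\sum_lm_lp_l$ is a cycle in $\Lambda^k\mathfrak g$. Choose $Y_l\in\mathfrak X$ with $\operatorname{div}Y_l=\varphi_l-m_l$, and put
$$y=\sum_lY_l\otimes p_l\in\mathfrak X\otimes\Lambda^k\mathfrak g .$$
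Divergence is a $\mathfrak g$-module map, and it sends $y$ to the cycle $z-1\otimes\bar z$. Hence $\partial_{\mathfrak X}y\in\mathfrak X_\mu\otimes\Lambda^{k-1}\mathfrak g$.

We next make the first factor exact. For a closed 1-form $\theta$, put $\ell_\theta(Y)=\int_M\theta(Y)\mu$. By Poincaré duality, $\mathfrak g$ is the common kernel of these functionals on $\mathfrak X_\mu$. For $X\in\mathfrak g$, integration by parts gives
$$\ell_\theta([X,Y])=\int_M\theta(X)\operatorname{div}Y\,\mu .$$
Since also $\ell_\theta(X)=0$, we get
$$(\ell_\theta\otimes1)\,\partial_{\mathfrak X}y=\partial\Big(\sum_l\ell_\theta(Y_l)\,p_l\Big)+T_\theta z .$$
By Lemma 5.4, this equals $\partial r_\theta$ for some $r_\theta\in\Lambda^k\mathfrak g$.

Choose closed forms $\theta_s$ representing a basis of $H^1(M)$, and fields $E_s\in\mathfrak X_\mu$ dual to the functionals $\ell_{\theta_s}$. Subtract $\sum_sE_s\otimes r_{\theta_s}$ from $y$. This does not change $(\operatorname{div}\otimes1)y$, and now
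$$\partial_{\mathfrak X}y\in\mathfrak g\otimes\Lambda^{k-1}\mathfrak g .$$

Let $y^\wedge\in\Lambda^{k+1}\mathfrak X$ be the image of $y$ under exterior multiplication. By the identity (7) in $\Lambda\mathfrak X$, the chain $\partial y^\wedge$ is minus the image of $\partial_{\mathfrak X}y$. So $\partial y^\wedge$ lies in $\Lambda^k\mathfrak g$, and it is a cycle.

For $Y\in\mathfrak X$ and $p\in\Lambda^k\mathfrak g$, expand $0=d\alpha(Y\wedge p)$ by the invariant formula for $d$, and integrate against $\mu$. The derivatives along divergence-free fields integrate to zero. What remains is
$$\int_M\alpha\big(\partial(Y\wedge p)\big)\,\mu=\int_M\operatorname{div}Y\;\alpha(p)\,\mu .$$
It follows that the cycle $\bar z+\partial y^\wedge\in\Lambda^k\mathfrak g$ satisfies
$$\Phi(\alpha)(\bar z+\partial y^\wedge)=\sum_l\int_M\varphi_l\,\alpha(p_l)\,\mu\ne0 .$$
This completes the proof of Theorem C. ∎

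## 6. Proof of Theorem B

For odd-dimensional homology spheres we use a theorem of McDuff. Let $B\Gamma$ be the classifying space of the groupoid of germs of volume-preserving diffeomorphisms of $\mathbb R^n$. It carries the universal transverse volume class $\mathbf u\in H^n(B\Gamma)$.

The volume form determines a lift $s_0:M\to B\Gamma$ of the map $M\to BSL_n(\mathbb R)$ classifying $TM$, and $s_0^*\mathbf u=[\mu]$. Let $\mathcal S$ be the component of $s_0$ in the space of lifts. Let $\bar B$ be the realization of the simplicial set whose $q$-simplices are the foliations of $\Delta^q\times M$ transverse to the fibres, with $\mu$-preserving holonomy.

**Theorem** (McDuff [M2]; see also [N, §1.1]). *Let $n\ge3$. The homotopy fibre of $B\Gamma\to BSL_n(\mathbb R)$ is $(n-1)$-connected. The map $\bar B\to\mathcal S$ that classifies the foliation of $\bar B\times M$ is a homology isomorphism.*

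**Proposition 6.1.** If $M$ is an odd-dimensional homology sphere, then $\mathfrak X_\mu=\mathfrak X_{\rm ex}$ has no continuous comoment.

Related nonvanishing results appear in [M1, Mo, N].

*Proof.* Fix $x\in M$, and let $\mu_x$ be the cocycle $\iota^n\mu$ evaluated at $x$. By (1), a continuous comoment gives a continuous cochain $b$ with $\delta b=\mu_x$.

The tangent distribution of a simplex of $\bar B$ is the graph of a Maurer–Cartan form $\vartheta\in\Omega^1(\Delta^q;\mathfrak X_\mu)$. Its transverse volume form restricts on $\Delta^q\times\{x\}$ to $(-1)^n\vartheta^*\mu_x$. By continuity of $b$, the forms $\vartheta^*b$ are smooth and satisfy $d\vartheta^*b=\vartheta^*\mu_x$. They are compatible with faces. So the transverse volume class vanishes on $\bar B\times\{x\}$. By McDuff's theorem, $\operatorname{ev}_x^*\mathbf u=0$ in $H^n(\mathcal S)$. We show that this is false.

Let $X$ be simply connected. Each component of $\operatorname{Map}(M,X)$ has the corresponding component of $\operatorname{Map}(M,X_{\mathbb Q})$ as its rationalization [HMR, Ch. II]. A degree-one map $M\to S^n$ is a rational homology isomorphism. It therefore induces a weak equivalence
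$$\operatorname{Map}(S^n,X_{\mathbb Q})\to\operatorname{Map}(M,X_{\mathbb Q}).$$

First take $X=B\Gamma$, which is simply connected. Then $s_0$ corresponds to a class $a\in\pi_n(X_{\mathbb Q})$ with $\langle\mathbf u,a\rangle=1$. Since $n$ is odd, the Whitehead square satisfies $[a,a]=-[a,a]$, so it vanishes. Thus $a\vee a$ extends over $S^n\times S^n$. Taking the adjoint and clearing denominators gives an element
$$a'\in\pi_n(\operatorname{Map}(M,B\Gamma),s_0)\quad\text{with}\quad\langle\operatorname{ev}_x^*\mathbf u,a'\rangle\ne0 .$$

Next take $X=BSL_n(\mathbb R)$. Since $n$ is odd, its rational homotopy lies in degrees divisible by four. Hence $\pi_n(X_{\mathbb Q})=\pi_{2n}(X_{\mathbb Q})=0$. By the evaluation fibration, $\pi_n\operatorname{Map}(S^n,X_{\mathbb Q})=0$ in every component.

So the image of $a'$ in $\pi_n\operatorname{Map}(M,BSL_n(\mathbb R))$ is torsion, and a nonzero multiple of $a'$ lifts to $\pi_n(\mathcal S)$. Therefore $\operatorname{ev}_x^*\mathbf u\ne0$ on $\mathcal S$, a contradiction. ∎

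**Proof of Theorem B.** In degree one, Poincaré duality shows that $\Phi$ is injective on $H^1(M)$ for $\mathfrak X_\mu$, and zero for $\mathfrak X_{\rm ex}$. Also $\pi^*$ is injective on $H^1(M)$, because $SO(n)$ is connected. Together with Proposition 2.1 and Theorem C, this shows that any comoment, continuous or not, forces (i). By Proposition 6.1, a continuous comoment forces (ii).

Conversely, assume (i) and (ii). By the remarks on degree one and by Theorem C, $\Phi(\alpha)$ has a continuous primitive for every closed form $\alpha$ of degree $1\le k<n$. If $n$ is even, Proposition 2.1 gives a continuous comoment.

Let $n$ be odd. By (ii) and Poincaré duality, $H^k(M)\ne0$ for some $2\le k<n$. By (i), $\pi^*$ is not injective in this degree. It follows that some $\operatorname{tr}R^{2j}$ is not exact. Otherwise, sending each $y_j$ to a primitive would retract $\mathcal A$ onto $\Omega(M)$, contradicting (6).

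By Poincaré duality, $[\mu]=[\operatorname{tr}R^{2j}\wedge\eta]$ for some closed form $\eta$. Since $\operatorname{tr}R^{2j}\wedge\eta=d(y_j\eta)$, the form $\mu$ is exact in $\mathcal A$. Propositions 4.1 and 2.1 now give a continuous comoment.

Finally, let $M=S^n$ with $n$ odd. By Moser's theorem, $\mu$ is preserved by a transitive action of $SO(n+1)$. Theorem A(2) then excludes all comoments, continuous or not. ∎

## 7. Examples

**Manifolds on which every action has a comoment.** Pontryagin classes vanish on $F$. So Theorem B applies whenever they generate $H^*(M)$. This covers $\mathbb HP^m$ for $m\ge2$, where $p_1\ne0$, and the Cayley plane, where $p_2\ne0$.

If all real Pontryagin classes vanish, then $\pi^*$ is injective below degree $n$. Among such manifolds, $\mathfrak X_\mu$ has a continuous comoment exactly for the even-dimensional homology spheres. On $S^1\times\mathbb HP^2$, the Lie algebra $\mathfrak X_{\rm ex}$ has a comoment and $\mathfrak X_\mu$ does not.

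**An odd-dimensional example.** Let $M^{23}\to S^4\times S^8$ be the sphere bundle of the product of the quaternionic and octonionic Hopf bundles, of real ranks $4$ and $8$. Let $x$ and $y$ be their Euler forms, pulled back from the two spheres. Then $x^2=y^2=0$, and $xy=d\psi$ for a global angular form $\psi$.

By the Gysin sequence, $H^{>0}(M)$ has the basis $x,\ y,\ x\psi,\ y\psi,\ xy\psi$. The classes $p_1(M)$ and $p_2(M)$ are nonzero multiples of $[x]$ and $[y]$. So on $F$ we can write $x=d\xi$ and $y=d\eta$. Then
$$x\psi=x(\psi-x\eta),\qquad y\psi=y(\psi-\xi y)$$
are products of an exact form and a closed form, hence exact. By Theorem B, every action on $M^{23}$ has a comoment.

The class $[x\psi]$ does not lie in the ideal generated by the Pontryagin classes. So the kernel in Theorem C can be strictly larger than that ideal.

**The hypotheses of Theorem A(2) are needed.** Let $n\ge3$ be odd. A free Lie algebra mapping onto $\mathfrak{so}(n+1)$ acts transitively on $S^n$. It has no cohomology above degree one, so it has a comoment by Proposition 2.1.

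For simple connectivity, let $M$ be the quotient of $S^2\times\mathbb R/\mathbb Z$ by $(x,s)\mapsto(-x,-s)$. This is a homology 3-sphere in our sense. The Lie algebra $\mathfrak g=\mathfrak{so}(3)\ltimes\mathbb R^3$ acts transitively by the rotations and the fields $\langle b,x\rangle\,\partial/\partial s$, preserving the product volume form.

The cocycle $\Phi(\mu)$ has degree one in $(\mathbb R^3)^*$, and $\delta$ preserves this grading. By Hochschild–Serre,
$$H^*(\mathfrak g)=H^*(\mathfrak{so}(3))\otimes\big(\Lambda(\mathbb R^3)^*\big)^{\mathfrak{so}(3)},$$
which has no part of that degree. So this transitive action on an odd-dimensional homology sphere has a comoment.
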